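\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Soc}{Soc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title{The Auslander--Reiten conjecture for two-generated ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
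We prove the Auslander--Reiten conjecture for two-generated ideals of positive grade over an arbitrary commutative Noetherian ring, and hence for all two-generated modules over Gorenstein domains. No grading is assumed. Over a local ring of depth $t$, vanishing in degrees $1,\dots,t+1$ suffices, and the recent counterexamples to the Huneke--Wiegand conjecture show that this range is optimal for $t=1$. For ideals with more generators we obtain only a necessary condition.
\end{abstract}

\maketitle

\noindent{\bf Contents}
\begin{enumerate}
\item[1] Introduction
\item[2] Preliminaries on bilinear forms
\item[3] Lagrangian presentations
\item[4] Proof of the main theorem
\item[5] Ideals with more generators
\item[6] Applications
\end{enumerate}

\section{Introduction}

This paper concerns finitely generated modules without self-extensions over a commutative Noetherian ring $R$. The Auslander--Reiten conjecture predicts that such a module $M$ is projective whenever $\Ext^i_R(M,M\oplus R)=0$ for all $i>0$. It was proposed for Artin algebras in \cite{AR} and carried over to commutative rings in \cite{ADS}. The original noncommutative version has recently been disproved \cite{O}.

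Our aim is the following theorem. We write $\tr I$ for the trace ideal of $I$, that is, the sum of the images of all homomorphisms $I\to R$.

\begin{theorem}[See Theorem \ref{global}]\label{intro main}
Let $R$ be a commutative Noetherian ring, and let $I$ be an ideal that contains a nonzerodivisor and is locally generated by two elements. If $I$ is not projective, then
$$
\Ext^i_R(I,I\oplus R)\neq 0\quad\text{for some } i \text{ with } 1\le i\le g+1,
$$
where $g$ is the grade of $\tr I$. In particular, the Auslander--Reiten conjecture holds for $I$.
\end{theorem}

The conjecture is known for complete intersections \cite{ADS} and for excellent Cohen--Macaulay normal domains containing $\mathbb Q$ \cite{HL}. For Gorenstein rings, Araya \cite{Ar} reduced it to the case of dimension at most one. Over one-dimensional Gorenstein local domains it would have followed from the Huneke--Wiegand conjecture, which predicted that a torsion-free module with $\Ext^1_R(M,M)=0$ is free.

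That prediction was refuted by Christensen, Gerko and Iyengar \cite{CGI} and by Pham \cite{P}, in both cases by two-generated ideals. The authors of \cite{CGI} observed that $\Ext^2_R(I,I)\neq0$ in their Example 3.3. Lyle \cite{L} then proved the Auslander--Reiten conjecture for graded modules over reduced positively graded Gorenstein algebras, by comparing Hilbert series. Theorem \ref{intro main} treats two-generated ideals without a grading and without any further hypothesis on the ring, and it uses only finitely many Ext modules. The examples in \cite{CGI,P} show that $g+1$ cannot be replaced by $g$ when $g=1$.

We do not settle the conjecture for Gorenstein domains in general. Already for ideals with three generators, our method gives only the necessary condition in Corollary \ref{intro koszul}.

The proof regards the relations of $I$ as a submodule $N$ of $R^2$ which is its own orthogonal complement for the determinant pairing (Proposition \ref{examples}). Vanishing of $\Ext^1$ forces every bilinear form on $N$ to be symmetric (Proposition \ref{symmetric}). Vanishing of the higher Ext modules allows forms to be lifted along a maximal regular sequence (Lemma \ref{lifting}). Modulo such a sequence there are non-symmetric forms with values in the socle, unless $N$ is cyclic.

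Arguments that exploit the symmetry of a tensor square are known from work on Tachikawa's conjecture and on Tor-persistence; see Avramov, Buchweitz and \c{S}ega \cite{ABS} and Lyle, Monta\~no and Sather-Wagstaff \cite{LMS}. Two-generated canonical modules were studied in that context by Asashiba and Hoshino \cite{AH}. Here the determinant pairing makes this kind of argument available for self-extensions.

We record four consequences, whose proofs are given in \S6.

\begin{corollary}\label{intro domain}
Let $R$ be a Gorenstein domain and $M$ a module generated by two elements. If $\Ext^i_R(M,M\oplus R)=0$ for all $i>0$, then $M$ is projective.
\end{corollary}

\begin{corollary}\label{intro curve}
Let $(R,\m,k)$ be a one-dimensional Gorenstein local ring, and $I$ an $\m$-primary ideal minimally generated by two elements. Let $b$ be the minimal number of generators of $\Hom_R(I,R)$. Then $b\ge2$ and
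$$
\dim_k\Soc\Ext^2_R(I,I)\ \ge\ \binom b2 .
$$
\end{corollary}

\begin{corollary}\label{intro divisor}
Let $R$ be a Gorenstein local ring of dimension $d$, and $J$ an ideal of height one such that $R/J$ is Gorenstein. If $\Ext^i_R(J,J)=0$ for $1\le i\le d+1$, then $J$ is principal.
\end{corollary}

\begin{corollary}\label{intro koszul}
Let $(R,\m)$ be a one-dimensional Gorenstein local ring, and $I$ a non-principal $\m$-primary ideal with $\Ext^2_R(I,I)=0$. Then no Koszul relation between minimal generators of $I$ is a minimal relation, and $\tr I\subseteq\m^2$.
\end{corollary}

\section{Preliminaries on bilinear forms}

All rings are commutative and Noetherian, and all modules are finitely generated. We put $X^*=\Hom_R(X,R)$. For modules $X$, $Y$ and $Z$, we denote by $\Bil(X,Y;Z)$ the module of $R$-bilinear maps $X\times Y\to Z$, and we identify it with $\Hom_R(X,\Hom_R(Y,Z))$.

\begin{notation}\label{setup}
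When $(R,\m,k)$ is local, we put $t=\depth R$, choose a regular sequence $x_1,\dots,x_t$ in $\m$, and set $R_j=R/(x_1,\dots,x_j)$. Since $R_t$ has depth zero, we can fix an element $0\neq s\in R_t$ with $\m s=0$. Given homomorphisms $\lambda\colon X\to k$ and $\lambda'\colon Y\to k$, we define $[\lambda,\lambda']\in\Bil(X,Y;R_t)$ by
$$
[\lambda,\lambda'](v,w)=\lambda(v)\lambda'(w)\,s .
$$
\end{notation}

\begin{lemma}\label{lifting}
Let $R$ be local of depth $t$, and let $X$ and $Y$ be modules such that
$$
\Ext^i_R(Y,R)=0=\Ext^i_R(X,Y^*)\qquad(1\le i\le t).
$$
Then the reduction map $\Bil(X,Y;R)\to\Bil(X,Y;R_t)$ is surjective.
\end{lemma}

\begin{proof}
For $0\le j<t$ we have an exact sequence
$$
0\to R_j\xrightarrow{\,x_{j+1}\,}R_j\to R_{j+1}\to0 .
$$
Induction on $j$ gives $\Ext^i_R(Y,R_j)=0$ for $1\le i\le t-j$. Hence, with $Y_j=\Hom_R(Y,R_j)$, the sequence
$$
0\to Y_j\xrightarrow{\,x_{j+1}\,}Y_j\to Y_{j+1}\to0
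$$
is exact for $0\le j<t$. Since $Y_0=Y^*$, a second induction gives $\Ext^i_R(X,Y_j)=0$ for $1\le i\le t-j$. Thus each map $\Hom_R(X,Y_j)\to\Hom_R(X,Y_{j+1})$ with $j<t$ is surjective. The composite of these maps is the reduction map.
\end{proof}

\begin{lemma}\label{rank one}
Let $I$ be an ideal containing a nonzerodivisor. Then every element of $\Bil(I^*,I^*;R)$ is symmetric.
\end{lemma}

\begin{proof}
Let $c\in I$ be a nonzerodivisor, and let $\iota\in I^*$ be the inclusion. Every $f\in I^*$ satisfies $cf=f(c)\iota$. For a bilinear form $\beta$ we obtain
$$
c^2\beta(f,f')=f(c)f'(c)\,\beta(\iota,\iota)=c^2\beta(f',f),
$$
and $c^2$ can be cancelled.
\end{proof}

\section{Lagrangian presentations}

Let $F=R^2$, equipped with the alternating form
$$
\langle v,w\rangle=v_1w_2-v_2w_1 .
$$
The map $v\mapsto\langle v,-\rangle$ is an isomorphism $F\to F^*$. For a submodule $N\subseteq F$ we put $N^\perp=\{v\in F\mid\langle v,N\rangle=0\}$. Note that $N^\perp\cong(F/N)^*$.

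\begin{definition}
A submodule $N\subseteq F$ is {\bf Lagrangian} if $N=N^\perp$. A {\bf Lagrangian presentation} of a module $M$ is an exact sequence
\begin{equation}\label{presentation}
0\to N\to F\xrightarrow{\ \pi\ }M\to0
\end{equation}
in which $N$ is Lagrangian.
\end{definition}

\begin{proposition}\label{examples}
The following modules have Lagrangian presentations.
\begin{enumerate}
\item Any ideal $I=(a,b)$ that contains a nonzerodivisor.
\item Any module $M$ over an Artinian Gorenstein local ring $R$ which is generated by two elements and satisfies $\Fitt_0(M)=0$ and $\ell(M)=\ell(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $u=(-b,a)$ and $\pi(v)=\langle v,u\rangle=v_1a+v_2b$. Then $\pi$ maps $F$ onto $I$, and its kernel is $N=(Ru)^\perp$. Since $u\in N$, we have $N^\perp\subseteq(Ru)^\perp=N$.

For the opposite inclusion we use the identity
$$
\langle v,w\rangle u+\langle w,u\rangle v+\langle u,v\rangle w=0,
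$$
which holds for any three elements of $R^2$. If $v,w\in N$, it gives $\langle v,w\rangle u=0$, so $\langle v,w\rangle$ annihilates $I$. As $I$ contains a nonzerodivisor, $\langle v,w\rangle=0$. Thus $N\subseteq N^\perp$.

(2) Write $M=F/N$. The ideal $\Fitt_0(M)$ is generated by the elements $\langle v,w\rangle$ with $v,w\in N$, so $N\subseteq N^\perp$. By Matlis duality,
$$
\ell(N^\perp)=\ell(M^*)=\ell(M)=2\ell(R)-\ell(M)=\ell(N).
$$
Hence $N=N^\perp$.
\end{proof}

\begin{proposition}\label{symmetric}
Let \eqref{presentation} be a Lagrangian presentation, and assume that $\Ext^1_R(M,R)=0$.
\begin{enumerate}
\item The rule $\pi(v)\mapsto\langle v,-\rangle|_N$ defines an isomorphism $M\to N^*$.
\item If also $\Ext^1_R(M,M)=0$, then every element of $\Bil(N,N;R)$ is symmetric.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The composite $F\cong F^*\to N^*$ is surjective because $\Ext^1_R(M,R)=0$. Its kernel is $N^\perp=N$.

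(2) Let $\beta$ be a bilinear form on $N$. By (1) it corresponds to a homomorphism $N\to M$. This homomorphism extends to $F$, since $\Ext^1_R(M,M)=0$. As $F$ is free, the extension equals $\pi A$ for some endomorphism $A$ of $F$. Therefore
$$
\beta(v,w)=\langle Av,w\rangle=\sum_{i,j=1}^2c_{ij}v_iw_j\qquad(v,w\in N)
$$
for suitable $c_{ij}\in R$. It follows that
$$
\beta(v,w)-\beta(w,v)=(c_{12}-c_{21})\langle v,w\rangle ,
$$
which is zero because $N\subseteq N^\perp$.
\end{proof}

\begin{lemma}\label{cyclic}
Let $(R,\m)$ be local, and let \eqref{presentation} be a Lagrangian presentation with $\Ext^1_R(M,R)=0$. If $N$ is cyclic, then $M\cong R$.
\end{lemma}

\begin{proof}
Write $N=Rv$ with $v=(c,d)$. If $c$ or $d$ is a unit, then $v$ is part of a basis of $F$, and $M\cong R$.

Suppose that $c,d\in\m$. The equality $N^\perp=Rv$ says that every relation between $c$ and $d$ is a multiple of the Koszul relation. So the first Koszul homology of $c,d$ vanishes, and $c,d$ is a regular sequence by \cite[Corollary 1.6.19]{BH}. Hence
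$$
0\to R\xrightarrow{\ v\ }F\to M\to0
$$
is a free resolution. It gives $\Ext^1_R(M,R)\cong R/(c,d)\neq0$, contrary to the hypothesis.
\end{proof}

\section{Proof of the main theorem}

We first prove a local statement, which does not require the module to have a rank.

\begin{theorem}\label{local}
Let $R$ be a local ring of depth $t$, and $M$ a module with a Lagrangian presentation. If
$$
\Ext^i_R(M,M\oplus R)=0\qquad(1\le i\le t+1),
$$
then $M\cong R$.
\end{theorem}

\begin{proof}
Fix a Lagrangian presentation \eqref{presentation}, and use Notation \ref{setup}.

\medskip
\noindent{\it Step 1. Every element of $\Bil(N,N;R_t)$ is symmetric.}

By Proposition \ref{symmetric}(1) we have $N^*\cong M$. For $1\le i\le t$, dimension shifting along \eqref{presentation} gives
\begin{align*}
\Ext^i_R(N,R)&\cong\Ext^{i+1}_R(M,R)=0,\\
\Ext^i_R(N,N^*)&\cong\Ext^{i+1}_R(M,M)=0 .
\end{align*}
By Lemma \ref{lifting}, every element of $\Bil(N,N;R_t)$ is the reduction of an $R$-valued form. All $R$-valued forms on $N$ are symmetric by Proposition \ref{symmetric}(2).

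\medskip
\noindent{\it Step 2. The module $N$ is cyclic.}

Otherwise there are $v,w\in N$ whose classes in $N/\m N$ are linearly independent. Choose $\lambda,\lambda'\colon N\to k$ with
$$
\lambda(v)=\lambda'(w)=1,\qquad\lambda(w)=\lambda'(v)=0 .
$$
Then $[\lambda,\lambda'](v,w)=s\neq0$, whereas $[\lambda,\lambda'](w,v)=0$. This contradicts Step 1.

\medskip
Lemma \ref{cyclic} now shows that $M\cong R$.
\end{proof}

\begin{theorem}\label{global}
Let $I$ be an ideal of $R$ that contains a nonzerodivisor and is locally generated by two elements. Assume that $I$ is not projective. Then $\tr I$ is a proper ideal, and, with $g$ denoting its grade, $\Ext^i_R(I,I\oplus R)\neq0$ for some $i$ with $1\le i\le g+1$.
\end{theorem}

\begin{proof}
The trace ideal commutes with localization. We claim that $I_\p$ is free if and only if $(\tr I)_\p=R_\p$.

Since $I_\p\neq0$, freeness implies this equality. Conversely, if the equality holds, there are a homomorphism $f\colon I_\p\to R_\p$ and an element $a\in I_\p$ with $f(a)=1$. Every $y\in I_\p$ then satisfies $y=yf(a)=af(y)$. So $f$ is injective as well as surjective, which proves the claim.

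In particular $\tr I\neq R$. By \cite[Proposition 1.2.10]{BH} there is a prime $\p\supseteq\tr I$ with $\depth R_\p=g$. The module $I_\p$ is not free, and it has a Lagrangian presentation by Proposition \ref{examples}(1). By Theorem \ref{local}, the localization $\Ext^i_R(I,I\oplus R)_\p$ is nonzero for some $i$ with $1\le i\le g+1$.
\end{proof}

\begin{remark}
For $t=0$, Theorem \ref{local} and Proposition \ref{examples}(2) give the following statement. Over an Artinian Gorenstein local ring, a nonfree two-generated module $M$ with $\Fitt_0(M)=0$ and $\ell(M)=\ell(R)$ has $\Ext^1_R(M,M)\neq0$.
\end{remark}

\section{Ideals with more generators}

For an ideal with three or more generators, the module of relations is no longer the dual of the ideal. It still receives natural homomorphisms from the dual, and Lemma \ref{lifting} restricts these.

\begin{theorem}\label{radical}
Let $(R,\m,k)$ be a local ring of depth $t$. Let $I$ be a non-principal reflexive ideal that contains a nonzerodivisor and satisfies $\Ext^i_R(I^*,R)=0$ for $1\le i\le t$. Let $X$ be a module with $\Ext^i_R(X,I)=0$ for $1\le i\le t$. Then the image of every homomorphism $\kappa\colon I^*\to X$ lies in $\m X$.
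\end{theorem}

\begin{proof}
The module $I^*$ is faithful, since it contains the inclusion $I\to R$. If it were cyclic, it would be free of rank one, and so would $I\cong I^{**}$. Hence $\dim_kI^*/\m I^*\ge2$.

Suppose that $\kappa(f)\notin\m X$ for some $f\in I^*$. Then $f\notin\m I^*$. We can therefore choose $f'\in I^*$ and homomorphisms $\lambda\colon X\to k$ and $\lambda'\colon I^*\to k$ such that
$$
\lambda(\kappa(f))=1,\qquad\lambda'(f)=0,\qquad\lambda'(f')=1 .
$$
By Lemma \ref{lifting}, applied with $Y=I^*$, the form $[\lambda,\lambda']$ is the reduction of some $\beta\in\Bil(X,I^*;R)$. Lemma \ref{rank one}, applied to $\beta(\kappa(-),-)$, gives
$$
\beta(\kappa(f),f')=\beta(\kappa(f'),f).
$$
In $R_t$ the left side becomes $s$ and the right side becomes $0$. This is a contradiction.
\end{proof}

\section{Applications}

We use the following standard facts; see \cite[Theorem 3.3.10 and Corollary 3.5.11]{BH}. Over a Gorenstein local ring, a nonzero module $X$ is maximal Cohen--Macaulay if and only if $\Ext^i_R(X,R)=0$ for all $i>0$. In that case $X$ is reflexive and $X^*$ is maximal Cohen--Macaulay.

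\begin{proof}[Proof of Corollary \ref{intro domain}]
We may localize, and we may assume that $M\neq0$. Then $M$ is maximal Cohen--Macaulay, hence torsion-free, and its rank is one or two.

If the rank is two, a surjection $R^2\to M$ has a torsion kernel and is thus an isomorphism. If the rank is one, $M$ is isomorphic to a nonzero two-generated ideal, and Theorem \ref{global} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro curve}]
The ideal $I$ contains a nonzerodivisor, so it has a Lagrangian presentation $0\to N\to F\to I\to0$. We have $N=N^\perp\cong I^*$, and $N^*\cong I$ by Proposition \ref{symmetric}(1). Lemma \ref{cyclic} shows that $b\ge2$.

Let $x\in\m$ be a nonzerodivisor, and choose $0\neq s\in\Soc(R/xR)$. Since $N$ is maximal Cohen--Macaulay, the sequence
$$
0\to N^*\xrightarrow{\ x\ }N^*\to\Hom_R(N,R/xR)\to0
$$
is exact. Applying $\Hom_R(N,-)$ yields an exact sequence
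$$
\Bil(N,N;R)\to\Bil(N,N;R/xR)\xrightarrow{\ \delta\ }\Ext^1_R(N,N^*)\cong\Ext^2_R(I,I).
$$
By Lemma \ref{rank one}, the kernel of $\delta$ consists of symmetric forms.

The forms with values in $Rs\cong k$ make up a submodule $V$ with $\m V=0$ and $\dim_kV=b^2$. The symmetric ones among them make up a subspace of dimension $\binom{b+1}2$. Hence $\delta(V)$ lies in the socle of $\Ext^2_R(I,I)$ and has dimension at least $b^2-\binom{b+1}2=\binom b2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro divisor}]
The ring $R/J$ is Cohen--Macaulay of dimension $d-1$, so $J$ is maximal Cohen--Macaulay. There is an exact sequence
$$
0\to R\to J^*\to\Ext^1_R(R/J,R)\to0 .
$$
Its last term is the canonical module of $R/J$, which is cyclic. So $J^*$ is generated by two elements. Evaluation at a nonzerodivisor of $J$ identifies $J^*$ with an ideal containing that nonzerodivisor. By Proposition \ref{examples}(1), $J^*$ has a Lagrangian presentation.

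Since $J\cong\RHom_R(J^*,R)$ and $J^*\cong\RHom_R(J,R)$, adjunction gives
$$
\RHom_R(J,J)\cong\RHom_R(J\otimes^{\mathrm L}_RJ^*,R)\cong\RHom_R(J^*,J^*).
$$
Thus $\Ext^i_R(J^*,J^*\oplus R)=0$ for $1\le i\le d+1$. Theorem \ref{local} shows that $J^*\cong R$, and so $J\cong J^{**}\cong R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro koszul}]
Let $a_1,\dots,a_r$ be minimal generators of $I$, where $r\ge2$. Let $e_1,\dots,e_r$ be the standard basis of $R^r$, and let $\Omega\subseteq\m R^r$ be the kernel of the map sending $e_i$ to $a_i$. For $i\neq j$ define
$$
\kappa_{ij}\colon I^*\to\Omega,\qquad\kappa_{ij}(f)=f(a_i)e_j-f(a_j)e_i .
$$
The values lie in $\Omega$ because $f(a_i)a_j=f(a_ia_j)=f(a_j)a_i$.

We have $\Ext^1_R(\Omega,I)\cong\Ext^2_R(I,I)=0$. The other hypotheses of Theorem \ref{radical} hold because $I$ is maximal Cohen--Macaulay. Hence $\kappa_{ij}(I^*)\subseteq\m\Omega$.

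Taking $f$ to be the inclusion, we see that the Koszul relation $a_ie_j-a_je_i$ lies in $\m\Omega$, so it is not a minimal relation. For arbitrary $f$, the containment $\m\Omega\subseteq\m^2R^r$ shows that $f(a_i)\in\m^2$ for every $i$. Therefore $\tr I\subseteq\m^2$.
\end{proof}

\end{document}
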